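\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Isometric embeddings of polar Grassmann graphs]
{The classification of isometric embeddings of polar Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isometric embeddings of the Grassmann graphs of a polar space of rank at least three in arbitrary polar Grassmann graphs. If the singular subspaces involved are neither points nor maximal, then the embedding comes from an embedding of polar spaces, with two exceptions: triality, and a family in rank three arising from embeddings of dual polar spaces. Isometric embeddings of dual polar graphs in Grassmann graphs come from projective embeddings of the polar space. As a consequence, every isometric copy of an apartment lies in an apartment.
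\end{abstract}

\maketitle

\section{Introduction}
The singular subspaces of a polar space $\Pi$ of rank $n$ are the vertices of a building \cite{Tits}. Those of a fixed dimension $k$ form a \emph{polar Grassmannian}, which inherits from the building an adjacency relation and a family of apartments. The resulting graph $\Gamma_k(\Pi)$ is a \emph{polar Grassmann graph}; for $k=n-1$ it is the \emph{dual polar graph}. Its automorphisms are described by Chow's theorem and its extensions \cite{Chow}, \cite[Section 4.6]{Pbook1}. A more general problem is to find all isometric embeddings of $\Gamma_k(\Pi)$ in $\Gamma_{k'}(\Pi')$, where $\Pi'$ is a polar space of rank $n'$.

Kwiatkowski and Pankov \cite{KP} solved this problem for $k\le n-4$, and also for $k=n-3\ge1$ unless $\Pi$ is of type $\mathsf D_n$, $n\ge5$, and $k'<n'-3$. For $k=n-2$ they treated only the case $n'=n$, $k'=k$. Embeddings of dual polar graphs in dual polar graphs were classified by Pankov \cite{P1}. He also showed that, for $n\ge3$, an isometric embedding of a dual polar graph in any other polar Grassmann graph reduces to an embedding in an ordinary Grassmann graph \cite[Theorem 2]{P2}. Embeddings of the latter kind were described in \cite{P3} when both graphs are defined over the same finite field, and the general case was left open there.

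This paper settles all remaining cases with $n\ge3$. Theorem \ref{t1} covers the whole range $1\le k\le n-2$ with no condition on $n'$ and $k'$. It shows that a new family of embeddings appears for $n=3$, $k=1$, and that nothing new appears in higher rank. Theorem \ref{t2} describes the embeddings of dual polar graphs over arbitrary division rings. Proposition \ref{p1} deals with $k=0$. Theorem \ref{t3} treats rank two, except that for the collinearity graph of a grid we obtain only a reduction.

The method of \cite{KP} compares maximal cliques that share a line. For $k=n-2$ there are no such cliques. We replace them by cuboctahedra, which occur in $\Gamma_k(\Pi)$ for every $k$ with $1\le k\le n-2$ and have only two kinds of isometric embeddings. This gives one proof for the whole range, including the cases known before. The descent to points in Subsection 5.3 follows the scheme of \cite[Subsection 4.3]{KP}.

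For isometric embeddings of ordinary Grassmann graphs see \cite[Chapter 3]{Pbook2}. Related results on apartments and subgeometries of polar Grassmannians are in \cite{BC,P4}.

\section{Basic notions and constructions}

\subsection{Graphs}
An \emph{embedding} of graphs is an injection preserving adjacency and non-adjacency. It is \emph{isometric} if it preserves the distance $d$; this is automatic for a graph of diameter $2$. Two vertices are \emph{opposite} if their distance equals the diameter. A set of vertices is \emph{convex} if it contains all geodesics between its elements. A \emph{quadrangle} is an induced cycle of length $4$.

\subsection{Polar spaces}
We use the conventions of \cite{KP} and the standard facts from \cite[Chapter 7]{Tits} and \cite[Chapter 4]{Pbook1}. Polar spaces are non-degenerate, have finite rank at least $2$, and have at least three points on each line. The \emph{thin} polar space of rank $n$ has points $1,\dots,n,\bar1,\dots,\bar n$, and its lines are all pairs other than $\{i,\bar i\}$. Throughout, $\Pi$ is a polar space or a thin polar space of rank $n$ with point set $P$, and $\Pi'$ is a polar space of rank $n'$.

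Dimensions are projective, and $\dim\emptyset=-1$. We write $p\perp q$ for points that are collinear or equal, and extend this notation to subsets. The span of $X$ is $\la X\ra$. The space $\Pi$ is of type $\mathsf D_n$ if every $(n-2)$-dimensional singular subspace lies in exactly two maximal ones, and of type $\mathsf C_n$ otherwise.

A \emph{partial frame} is a set of points in which each point $a$ is non-collinear to exactly one point, denoted by $\bar a$. It is a \emph{frame} if it has $2n$ points. Partial frames, and bases of singular subspaces, extend to frames. We often use the following fact without mention:
\begin{enumerate}
\item[(F)] for any two flags of singular subspaces there is a frame whose subsets span all members of both flags.
\end{enumerate}

If $S$ is singular and $\dim S\le n-3$, then the singular subspaces containing $S$ are identified with the singular subspaces of a (possibly thin) polar space $\Pi_S$ of rank $n-\dim S-1$. This space is of type $\mathsf D$ exactly when $\Pi$ is. Its frames are induced by frames of $\Pi$.

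\subsection{Polar Grassmannians}
Let $\G_k(\Pi)$ be the set of $k$-dimensional singular subspaces. Its elements spanned by subsets of a fixed frame form an \emph{apartment}. We write $[S\ra_k$, $\la U]_k$ and $[S,U]_k$ for the sets of its elements that contain $S$, lie in $U$, or do both. For thin $\Pi$ the graph $\Gamma_k(\Pi)$ is denoted by $\Gamma_k(n)$.

Let $k\le n-2$. Two vertices of $\Gamma_k(\Pi)$ are adjacent if they span a $(k+1)$-dimensional singular subspace. For $\dim S=k-1$ and $\dim U=k+1$, the set $[S\ra_k$ is a \emph{big star}, $\la U]_k$ is a \emph{top}, and $[S,U]_k$ is a \emph{line} if $S\subset U$. If a clique with at least two vertices lies in the big star $[S\ra_k$, we call $S$ its \emph{centre}. Every such clique has a centre or lies in a top. The centre and the top are determined by any two vertices of the clique.

In the dual polar graph we have $d(M,N)=n-1-\dim(M\cap N)$, and adjacency means $d=1$. The maximal cliques are the \emph{lines} $[H\ra_{n-1}$, $H\in\G_{n-2}(\Pi)$. Each line contains a unique vertex nearest to a given vertex, and its other vertices are one step further away. The neighbours of $M$ that are closer to $N$ are the subspaces $\la H,H^\perp\cap N\ra$, where $H$ is a hyperplane of $M$ containing $M\cap N$.

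If $\Pi$ is of type $\mathsf D_4$, then $\G_3(\Pi)$ splits into two half-spin classes $\G_\pm(\Pi)$. Each class is the point set of a (possibly thin) polar space $\Pi_\pm$ of type $\mathsf D_4$, in which two points are collinear if they intersect. The lines of $\Pi_\pm$ are the sets of its points containing a line of $\Pi$. This identifies $\Gamma_1(\Pi)$ with $\Gamma_1(\Pi_\pm)$; see \cite[Subsection 2.5]{KP}.

\subsection{Distance}
For $X,Y\in\G_k(\Pi)$ put
$$\delta(X,Y)=k-\dim(X\cap Y),\qquad \rho(X,Y)=k-\dim(X\cap Y^\perp).$$
If $X=\la I\ra$ and $Y=\la J\ra$ for subsets $I,J$ of a frame, then $\delta=|I\setminus J|$ and $\rho=|I\cap\bar J|$. So both functions are symmetric and $\rho\le\delta$. For $k\le n-2$ and $X\ne Y$, the distance formula \cite[Lemma 1]{KP} reads
\begin{equation}\label{dist}
d(X,Y)=\max\{\delta(X,Y),\ \rho(X,Y)+1\}.
\end{equation}
In particular, the diameter is $k+2$. In Lemmas \ref{conv}--\ref{quad} we assume $k\le n-2$.

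\begin{lemma}\label{conv}
Every vertex on a geodesic between $X$ and $Y$ contains $X\cap Y$.
\end{lemma}

\begin{proof}
Let $X\neq Y$, let $X'$ be adjacent to $X$, and suppose that $H=X\cap X'$ does not contain $X\cap Y$. Then
$$\dim(X'\cap Y)\le\dim(H\cap Y)+1=\dim(X\cap Y).$$
Also $X=\la H,X\cap Y\ra$, so $Y\cap X'^\perp\subset Y\cap H^\perp=Y\cap X^\perp$. By \eqref{dist}, $d(X',Y)\ge d(X,Y)$. Hence the first step of a geodesic retains $X\cap Y$, and induction completes the proof.
\end{proof}

If $W$ is singular, then $\la W]_k$ is the Grassmann graph of the projective space $W$, and its distance is $\delta$. The proof above works in the Grassmann graph of any projective space. Applying it also to the dual space, we see that in such a graph
\begin{equation}\label{gr}
X\cap Y\subset X'\subset\la X,Y\ra\quad\text{for all $X'$ on a geodesic between $X$ and $Y$.}
\end{equation}

The next two lemmas are variants of observations made in \cite{P2}.

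\begin{lemma}\label{big}
If $X,Y$ lie in a big star and $Y'$ is adjacent to $Y$, then $d(X,Y')\le2$.
\end{lemma}

\begin{proof}
We have $\delta(X,Y')\le2$. Since $X\cap Y\perp Y'$, we also have $\rho(X,Y')\le1$.
\end{proof}

\begin{lemma}\label{quad}
Every quadrangle $X_1X_2X_3X_4$ in $\Gamma_k(\Pi)$ is of one of two types.
\begin{enumerate}
\item[(a)] It lies in a big star. Both diagonals have $\delta=\rho=1$.
\item[(b)] Its vertices contain a subspace $Z$ of dimension $k-2$, and in $\Pi_Z$ they are the lines $\la p_4,p_1\ra$, $\la p_1,p_2\ra$, $\la p_2,p_3\ra$, $\la p_3,p_4\ra$, where $p_1,\dots,p_4$ span a $3$-dimensional singular subspace. Both diagonals have $\delta=2$, $\rho=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one diagonal has $\delta=1$, then Lemma \ref{conv} gives (a). Otherwise both have $\delta=2$, and Lemma \ref{conv} gives $X_1\cap X_3=X_2\cap X_4=:Z$. In $\Pi_Z$ the diagonals are pairs of disjoint lines, so the four points $p_i=X_i\cap X_{i+1}$ are distinct. Any two of them lie on adjacent lines and are therefore collinear.
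\end{proof}

\begin{lemma}\label{nodual}
If $n\ge3$ and $k\le n-2$, then $\Gamma_k(\Pi)$ has no isometric embedding in a dual polar graph.
\end{lemma}

\begin{proof}
Take a frame. If $k=0$, the triangle $1,2,3$ is at distances $1,1,2$ from $\bar3$. If $k\ge1$, let $T$ be spanned by the points $4,\dots,k+2$. Then the triangle $\la T,1,3\ra$, $\la T,2,3\ra$, $\la T,1,2\ra$ is at distances $2,2,3$ from $\la T,\bar1,\bar2\ra$. Neither pattern occurs on a line of a dual polar graph.
\end{proof}

The argument in the next lemma is taken from \cite[Subsection 4.2]{P1}.

\begin{lemma}\label{clos}
Let $\mathcal X$ be a convex set in $\Gamma_0(\Pi)$ or $\Gamma_{n-1}(\Pi)$ containing two opposite vertices. Suppose that
\begin{enumerate}
\item[$(*)$] if $x,y\in\mathcal X$ are opposite, then $\mathcal X$ contains every neighbour of $x$ opposite to $y$.
\end{enumerate}
Then $\mathcal X$ contains all vertices. Condition $(*)$ holds if $\mathcal X$ contains every line that meets it in two vertices.
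\end{lemma}

\begin{proof}
Let $x,y\in\mathcal X$ be opposite and let $z$ be adjacent to $x$. The line through $x$ and $z$ has a unique vertex $z_0$ not opposite to $y$. It lies on a geodesic from $x$ to $y$, so $z_0\in\mathcal X$. This proves the last assertion.

If $z\ne z_0$, then $z$ is opposite to $y$ and $z\in\mathcal X$ by $(*)$. If $z=z_0$, then by (F) some apartment contains $x,y,z$. The vertex of this apartment opposite to $z$ is on a geodesic from $x$ to $y$, so it belongs to $\mathcal X$. Thus the set of vertices of $\mathcal X$ having an opposite in $\mathcal X$ is closed under passing to neighbours. The graph is connected, so this set contains all vertices.
\end{proof}

\section{Main results}
We first describe three constructions.

An \emph{embedding of polar spaces} is an injection of points that preserves collinearity and non-collinearity and sends lines into lines. Let $e$ be an embedding of $\Pi$ in $\Pi'_S$, and let $k\le n-2$ and $k'=k+\dim S+1$. Frames go to partial frames, and $\la e(\la I\ra)\ra=\la e(I)\ra$ for every set $I$ of mutually collinear frame points. Hence the map $X\mapsto\la e(X)\ra$ \emph{induced} by $e$ preserves $\delta$ and $\rho$. It is therefore an isometric embedding of $\Gamma_k(\Pi)$ in $\Gamma_{k'}(\Pi')$.

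Next, let $\mathcal M=\G_2(\Pi)$ if $n=3$, and let $\mathcal M$ be a half-spin class if $\Pi$ is of type $\mathsf D_4$. A \emph{spin map} of $\Pi$ to $\Pi'_S$ is an injection $s$ of $\mathcal M$ to the points of $\Pi'_S$ such that
\begin{enumerate}
\item[$\bullet$] $s(M)\perp s(N)$ if and only if $M\cap N\ne\emptyset$;
\item[$\bullet$] for every line $L$ of $\Pi$, the points $s(M)$ with $M\supset L$ lie on one line $f(L)$ of $\Pi'_S$.
\end{enumerate}
The \emph{induced} map $f$ is an isometric embedding of $\Gamma_1(\Pi)$ in $\Gamma_{k'}(\Pi')$, where $k'=\dim S+2$. For type $\mathsf D_4$ this holds because $s$ is an embedding of $\Pi_+$ or $\Pi_-$. For $n=3$ it is checked in Subsection 5.1.

Finally, by a \emph{projective embedding} of $\Pi$ we mean a map $e$ of $P$ to a projective space that sends lines into lines and every frame onto $2n$ independent points. By (F), for all maximal singular subspaces $M,N$ we have $\dim\la e(M)\ra=n-1$ and $\la e(M)\ra\cap\la e(N)\ra=\la e(M\cap N)\ra$. So $M\mapsto\la e(M)\ra$ is an isometric embedding of the dual polar graph in a Grassmann graph.

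\begin{rem}
The results of \cite{KP} are stated for collinearity preserving injections. The injections constructed there do send lines into lines, but this is not automatic. If $\Pi$ is finite, take a vector space with basis $P$ and an alternating form vanishing on $p,q$ exactly when $p\perp q$, and enlarge it to a non-degenerate symplectic space. This gives a collinearity preserving injection under which all points become independent.
\end{rem}

We begin with graphs of diameter two. For $n\ge4$ the following statement is contained in \cite[Proposition 1]{KP}.

\begin{prop}\label{p1}
Let $k=0$ or $(n,k)=(2,1)$, and let $f$ be an embedding of $\Gamma_k(\Pi)$ in $\Gamma_{k'}(\Pi')$, $k'\le n'-2$. Then one of the following holds:
\begin{enumerate}
\item[(1)] the image of $f$ lies in a big star;
\item[(2)] $\delta(f(x),f(y))=2$ for all distinct non-adjacent $x,y$, and the image lies in $\la W]_{k'}$ for a singular subspace $W$.
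\end{enumerate}
If $n\ge3$ and {\rm(2)} holds, then $\Pi$ is of type $\mathsf D_3$ and the image lies in a set $[Z,W]_{k'}$ with $W$ singular, $\dim Z=k'-2$ and $\dim W=k'+2$.
\end{prop}

The last set is the polar space of lines of a projective $3$-space. So for $n\ge3$ and $k=0$, the map $f$ is a collinearity preserving injection to this polar space or to some $\Pi'_S$.

\begin{theorem}\label{t1}
Let $1\le k\le n-2$ and let $f$ be an isometric embedding of $\Gamma_k(\Pi)$ in $\Gamma_{k'}(\Pi')$. Then $k\le k'$ and $n-k\le n'-k'$, and there is a $(k'-k-1)$-dimensional singular subspace $S$ of $\Pi'$ such that one of the following holds:
\begin{enumerate}
\item[(1)] $f$ is induced by an embedding of $\Pi$ in $\Pi'_S$;
\item[(2)] $k=1$, the space $\Pi$ has rank $3$ or type $\mathsf D_4$, and $f$ is induced by a spin map of $\Pi$ to $\Pi'_S$.
\end{enumerate}
\end{theorem}

The two cases exclude each other, since the image of a top has a centre in case (2) and has none in case (1). For type $\mathsf D_4$, case (2) is the triality exception of \cite[Theorem 2]{KP}. In rank $3$ it requires $n'-k'\ge3$, which explains its absence from \cite[Theorem 3]{KP}.

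\begin{exmp}
Let $\Pi$ be the symplectic polar space of a $6$-dimensional vector space $V$ over a field. The exterior product is a non-degenerate alternating form on $\bigwedge^3V$, which defines a polar space $\Pi'$ of rank $10$. Put $s(M)=\bigwedge^3M$. Then $s(M)\perp s(N)$ exactly when $M$ and $N$ intersect. The planes through a line $L$ form a pencil in $L^\perp$, so their images form a line. Thus $s$ is a spin map. It is the classical Grassmann embedding of the dual polar space; see \cite{CDP} for such embeddings. The induced isometric embedding of $\Gamma_1(\Pi)$ in $\Gamma_1(\Pi')$ does not come from an embedding of polar spaces.
\end{exmp}

\begin{theorem}\label{t2}
Let $n\ge3$ and let $f$ be an isometric embedding of $\Gamma_{n-1}(\Pi)$ in $\Gamma_{k'}(\Pi')$, $k'\le n'-2$. Then one of the following holds:
\begin{enumerate}
\item[(1)] there are singular subspaces $S\subset W$ of $\Pi'$ with $\dim S=k'-n$, and a projective embedding $e$ of $\Pi$ in $W/S$, such that $f(M)=\la e(M)\ra$ for all $M$;
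\item[(2)] there are a singular subspace $W$ of $\Pi'$ with $\dim W=k'+n$, and a projective embedding $e$ of $\Pi$ in the dual space of $W$, such that $f(M)=\bigcap_{p\in M}e(p)$ for all $M$.
\end{enumerate}
\end{theorem}

All maps listed in Theorems \ref{t1} and \ref{t2} are isometric embeddings. For $n\ge3$ and $k'=n'-1$, Lemma \ref{nodual} forces $k=n-1$. In that case $f$ is induced by a frame preserving map of $\Pi$ to $\Pi'_S$ with $\dim S=n'-n-1$, by \cite[Theorem 3]{P1}. So the classification is complete for $n\ge3$. In rank two there are two more possibilities.

\begin{theorem}\label{t3}
Let $n=2$ and let $f$ be an embedding of $\Gamma_1(\Pi)$ in $\Gamma_{k'}(\Pi')$, $k'\le n'-2$. Then $f$ is as in Theorem \ref{t2}, or its image lies in a big star, or its image lies in a set $[Z,W]_{k'}$ with $W$ singular, $\dim Z=k'-2$ and $\dim W=k'+2$.
\end{theorem}

Passing to the dual generalized quadrangle, this also covers $\Gamma_0(\Pi)$ for type $\mathsf C_2$. For the collinearity graph of a grid we prove only Proposition \ref{p1}.

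\begin{cor}
For $n\ge3$ and all $k,k',n'$, the image of every isometric embedding of $\Gamma_k(n)$ in $\Gamma_{k'}(\Pi')$ lies in an apartment of $\G_{k'}(\Pi')$.
\end{cor}

\begin{proof}
If $k'=n'-1$, then $k=n-1$. By \cite[Theorem 2]{P1}, the image is then an apartment of the dual polar graph of some $\Pi'_S$. Let $k'\le n'-2$. In Theorem \ref{t1} and in Proposition \ref{p1}(1), the images are spanned by subsets of a partial frame of some $\Pi'_S$. In Theorem \ref{t2} they are spanned by subsets of a base of $W$. The same holds in Proposition \ref{p1}(2): there $n=3$, and the image consists of a quadrangle of type (b) together with $\la p_1,p_3\ra$ and $\la p_2,p_4\ra$, the only other lines of $W/Z$ meeting all four of its vertices.
\end{proof}

\section{Proof of Proposition \ref{p1}}
Any two distinct non-adjacent vertices $x,y$ form a diagonal of a quadrangle. By Lemma \ref{quad}, either $\delta(f(x),f(y))=1$ and $f(x)\not\perp f(y)$, or $\delta(f(x),f(y))=2$ and $f(x)\perp f(y)$.

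Suppose that the first possibility occurs for some pair, and let $S$ be the intersection of its images. The set $\mathcal X=\{x: S\subset f(x)\}$ is convex by Lemma \ref{conv}. We check condition $(*)$ of Lemma \ref{clos}. Let $x,y\in\mathcal X$ be opposite, let $z$ be a neighbour of $x$ opposite to $y$, and let $z_0\in\mathcal X$ be the neighbour of $y$ on the line through $x$ and $z$. Assume $z\notin\mathcal X$. Then the clique $\{f(x),f(z_0),f(z)\}$ has no centre, so $f(x)\subset\la f(z_0),f(z)\ra$. Since $f(y)\perp f(z_0)$ and $f(y)\not\perp f(x)$, we get $f(y)\not\perp f(z)$. Hence $\delta(f(y),f(z))=1$. Lemma \ref{conv} now gives $f(y)\cap f(z)=f(y)\cap f(z_0)=S$, a contradiction. So Lemma \ref{clos} yields (1).

Otherwise $f(x)\perp f(y)$ for all $x,y$. The images then span a singular subspace, and (2) holds.

Assume (2) and $n\ge3$. Fix non-collinear points $p,q$, and put $Z=f(p)\cap f(q)$ and $W=\la f(p),f(q)\ra$. In the $3$-space $W/Z$, the common neighbours of $p$ and $q$ go to transversals of the skew lines $f(p)$ and $f(q)$. Two transversals meet only at a point of one of these lines. So, in the graph on $\{p,q\}^\perp$, the neighbourhood of a point $x$ is a union of two cliques with no edges between them. If $n\ge4$, this neighbourhood contains a quadrangle. If $\Pi$ is of type $\mathsf C_3$, then three planes through $\la p,x\ra$ give three mutually non-collinear points in it. Both are impossible, so $\Pi$ is of type $\mathsf D_3$.

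Every line $L$ of $\Pi$ lies in two planes. Their images are cliques of a Grassmann graph that share at least two vertices, and their union is not a clique. Hence one of them has a centre and the other lies in a top, so $f(L)$ lies in a line. Thus $\{x: Z\subset f(x)\subset W\}$ contains every line meeting it twice. This set is convex by \eqref{gr}, and Lemma \ref{clos} finishes the proof.

\section{Proof of Theorem \ref{t1}}
By Lemma \ref{nodual} we have $k'\le n'-2$.

\subsection{Cuboctahedra}
The graph $\Gamma_1(3)$ is the cuboctahedron. Name the planes of the thin polar space of rank $3$ as $R_1,\dots,R_4,C_1,\dots,C_4$, so that $R_i\cap C_i=\emptyset$ and $X_{ij}=R_i\cap C_j$ is a line for $i\ne j$. The $X_{ij}$ are the twelve vertices. Two of them are adjacent if they share the first or the second index. The pairs at distance $3$ are $X_{ij},X_{ji}$.

The planes give eight triangles, which we call the \emph{rows} $R_i$ and the \emph{columns} $C_j$. There are six \emph{squares}
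$$Q_{ij}=X_{il}X_{im}X_{jm}X_{jl},\qquad\{i,j,l,m\}=\{1,2,3,4\}.$$
The consecutive sides of $Q_{ij}$ lie in $R_i,C_m,R_j,C_l$, and we say that these triangles are \emph{attached} to $Q_{ij}$. If two triangles are attached along opposite sides, then their third vertices are at distance $3$.

A spin map in rank $3$ sends the planes $R_i,C_i$ of any frame to points $r_i,c_i$ forming a partial frame with $\bar r_i=c_i$. By \eqref{dist}, the lines $\la r_i,c_j\ra$ have the same mutual distances as the $X_{ij}$. Together with (F), this shows that the induced map is isometric, as claimed in Section 3.

\begin{lemma}\label{cub}
The image of an isometric embedding of $\Gamma_1(3)$ in $\Gamma_{k'}(\Pi')$ is of one of two kinds.
\begin{enumerate}
\item[(I)] All squares are of type {\rm(a)}, and no triangle has a centre.
\item[(II)] All squares are of type {\rm(b)}, and no triangle lies in a top. The centres of the triangles contain a common subspace $Z$ of dimension $k'-2$. They are eight distinct points of $\Pi'_Z$, and two of them are non-collinear exactly when the corresponding planes are disjoint.
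\end{enumerate}
\end{lemma}

\begin{proof}
We identify the graph with its image. Let $Q$ be a square, and let $A,A'$ be the third vertices of two triangles attached along opposite sides. Recall that $d(A,A')=3$.

(i) \emph{If $Q$ is of type {\rm(a)}, then no attached triangle has a centre.} If the triangle containing $A$ had one, then $A$ would lie in the big star containing $Q$. Since $A'$ is adjacent to a vertex of $Q$, this contradicts Lemma \ref{big}.

(ii) \emph{If $Q$ is of type {\rm(b)}, then the two triangles do not both lie in tops.} Otherwise $A$ and $A'$ lie in the $(k'+2)$-dimensional singular subspace $\la Q\ra$, and $d(A,A')\le2$.

Suppose first that three rows, say $R_1,R_2,R_3$, have no centre. Then they lie in tops, and $Q_{12},Q_{13},Q_{23}$ are of type (a) by (ii). Every column is attached to one of these squares, so by (i) no column has a centre. Every square has two columns attached along opposite sides, so all squares are of type (a) by (ii). Now (i) gives (I).

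In the remaining case two rows, say $R_1$ and $R_2$, have centres. By (i), $Q_{12}$ is of type (b). Let $Z$ be the common subspace of its vertices. Both centres contain $Z$, and hence so do $X_{12}$ and $X_{21}$. The eight neighbours of these two vertices lie on geodesics between them. Further, $X_{34}$ is on a geodesic from $X_{14}$ to $X_{32}$, and $X_{43}$ is on a geodesic from $X_{13}$ to $X_{42}$. By Lemma \ref{conv}, all twelve vertices contain $Z$. We regard them as lines of $\Pi'_Z$.

(iii) \emph{If $Q$ is of type {\rm(b)}, then no attached triangle lies in a top.} If the triangle containing $A$ did, then $A\subset\la Q\ra$. The line $A'$ meets the singular subspace $\la Q\ra$, so $\rho(A,A')\le1$. As $A,A'$ are lines, this gives $d(A,A')\le2$.

By (iii) and (i), a square sharing an attached triangle with a square of type (b) is itself of type (b). So all squares are of type (b), and no triangle lies in a top. Let $r_i$ and $c_j$ be the centres of $R_i$ and $C_j$. Lemma \ref{quad} applied to $Q_{ij}$ shows that $r_i,c_m,r_j,c_l$ are distinct and mutually collinear. Finally, $X_{ij}=\la r_i,c_j\ra$ and $X_{ji}=\la r_j,c_i\ra$ are at distance $3$, while $r_i\perp r_j$. Hence $r_i\not\perp c_i$.
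\end{proof}

\subsection{Regular and twisted embeddings}
Let $I$ be a set of $k+2$ mutually collinear points of a frame of $\Pi$. Take distinct $a,b,c\in I$ and put $T=\la I\setminus\{a,b,c\}\ra$. Consider the subspaces $\la T,x,y\ra$, where $x,y$ are distinct collinear points of $\{a,\bar a,b,\bar b,c,\bar c\}$. They form an isometric copy $\mathcal C(I;a,b,c)$ of $\Gamma_1(3)$ in $\Gamma_k(\Pi)$. We say that this cuboctahedron is of kind (I) or (II) according to its image under $f$.

Call $U\in\G_{k+1}(\Pi)$ \emph{twisted} if the clique $f(\la U]_k)$ has a centre, and \emph{regular} otherwise. In the regular case this clique lies in a top. Hence a cuboctahedron with a triangle in $\la U]_k$ is of kind (I) if $U$ is regular, and of kind (II) if $U$ is twisted.

A \emph{polar pair} consists of two distinct non-adjacent vertices of a big star. By (F), every polar pair is a diagonal of a square in some $\mathcal C(I;a,b,c)$.

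\begin{lemma}\label{dich}
Either all elements of $\G_{k+1}(\Pi)$ are regular and $\delta(f(X),f(Y))=1$ for all polar pairs $X,Y$, or all are twisted and $\delta(f(X),f(Y))=2$ for all polar pairs.
\end{lemma}

\begin{proof}
Let $I,a,b,c,T$ be as above. Replacing $c$ in $I$ by $\bar c$ does not change $\mathcal C(I;a,b,c)$. Replacing $c$ by a frame point outside $I\cup\bar I$ gives a cuboctahedron that still has the diagonal $\la T,a,b\ra$, $\la T,a,\bar b\ra$. The value of $\delta$ on the image of a diagonal determines the kind. So neither replacement changes whether $\la I\ra$ is regular. These replacements connect all the sets $I$ in a frame, and any two elements of $\G_{k+1}(\Pi)$ are spanned by subsets of one frame. The statement on polar pairs follows from Lemma \ref{cub}.
\end{proof}

We call $f$ \emph{regular} or \emph{twisted} accordingly.

\subsection{The regular case}
We construct maps
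$$f_i:\G_i(\Pi)\to\G_{k'-k+i}(\Pi'),\qquad i=k,k-1,\dots,-1,$$
such that $f_k=f$ and $f_{i-1}(B)\subset f_i(A)$ whenever $B\subset A$. By Lemma \ref{dich} and Proposition \ref{p1}, $f$ sends each big star $[B\ra_k$ into a big star $[B'\ra_{k'}$. We put $f_{k-1}(B)=B'$.

Suppose that $f_k,\dots,f_i$ have been constructed, where $0\le i\le k-1$. We first show that $f_i$ sends adjacent vertices $A,B$ to adjacent vertices. In a suitable frame, $A=\la T,a\ra$ and $B=\la T,b\ra$. Choose $k-i-1$ further mutually collinear frame points, collinear to $\la A,B\ra$ and not in it, and let $J$ be the set of them. Then
$$X=\la T,a,\bar b,J\ra\quad\text{and}\quad Y=\la T,\bar a,b,\bar J\ra$$
belong to $\G_k(\Pi)$, and $d(X,Y)=k-i+2$. If $f_i(A)=f_i(B)$, then $\delta(f(X),f(Y))\le k-i$ and $d(f(X),f(Y))\le k-i+1$, which is impossible. So $f_i(A)\ne f_i(B)$, and these subspaces span $f_{i+1}(\la A,B\ra)$. In particular, $k'-k+i\ge0$.

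Now let $T\in\G_{i-1}(\Pi)$. The rank of $\Pi_T$ is $n-i\ge3$. The map $f_i$ sends the points of any maximal singular subspace of $\Pi_T$ to a clique. This clique is not in a top, because two coplanar lines of $\Pi_T$ have distinct images under $f_{i+1}$. So it has a centre. Adjacent maximal singular subspaces of $\Pi_T$ share at least two points, so they give the same centre. The dual polar graph of $\Pi_T$ is connected, and we define $f_{i-1}(T)$ to be the common centre. This completes the construction.

Put $S=f_{-1}(\emptyset)$ and $e=f_0$. Then $\dim S=k'-k-1$, and $e$ maps $P$ to the points of $\Pi'_S$. It sends every line $L$ injectively into the line $f_1(L)$. For $i\ge1$, the subspace $f_i(A)$ is spanned by the images of any two hyperplanes of $A$. By induction, $f_i(A)=\la e(A)\ra$ for $0\le i\le k$.

Let $p\not\perp q$. Choose $A\in\G_{k-1}(\Pi)$ collinear to both points. Then $\la A,p\ra$, $\la A,q\ra$ is a polar pair with images $\la f_{k-1}(A),e(p)\ra$ and $\la f_{k-1}(A),e(q)\ra$. These images are distinct and non-adjacent, so $e(p)\not\perp e(q)$. Thus $e$ is an embedding of $\Pi$ in $\Pi'_S$ inducing $f$. Comparing ranks gives $n\le n'-k'+k$.

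\subsection{The twisted case with $k=n-2$}
For $M\in\G_{n-1}(\Pi)$, let $s(M)$ be the centre of $f(\la M]_k)$. For adjacent $M,N$, put $Z(M,N)=s(M)\cap s(N)$. If $M$ and $N$ span triangles of a cuboctahedron, then $Z(M,N)$ is the subspace $Z$ of Lemma \ref{cub}(II).

Let $N,N'$ be neighbours of $M$ with $M\cap N\ne M\cap N'$. Apply (F) to the flags $M\cap N\subset N$ and $M\cap N'\subset N'$. In the resulting frame, $M=\la I\ra$, and $N,N'$ are obtained by replacing two different points $a,b\in I$ by $\bar a$ and $\bar b$, respectively. So $M,N,N'$ span triangles of one cuboctahedron, and $Z(M,N)=Z(M,N')$. If $M\cap N=M\cap N'$, we obtain the same equality by comparing with a third neighbour. By connectedness, $Z(M,N)$ is one fixed subspace $Z$ of dimension $k'-2$.

Every $f(X)$ contains some $s(M)$, and so contains $Z$. Distances in $[Z\ra_{k'}$ do not exceed $3$, while $\Gamma_k(\Pi)$ has diameter $n$. Hence $n=3$ and $k=1$. Any two planes of $\Pi$ span triangles of one cuboctahedron, and $s(M)$ lies on $f(L)$ whenever $L\subset M$. By Lemma \ref{cub}(II), $s$ is a spin map to $\Pi'_Z$ inducing $f$. The rank $n'-k'+1$ of $\Pi'_Z$ is at least $4$.

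\subsection{The twisted case with $k\le n-3$}
A big star of $\G_k(\Pi)$ is a polar space of rank $n-k\ge3$. By Lemma \ref{dich}, its image is not in a big star. Proposition \ref{p1} shows that $k=n-3$ and that $\Pi$ is of type $\mathsf D_n$.

Take a frame and put $B=\la4,\dots,n\ra$. The images of the triangles
$$\{\la B,1\ra,\la B,2\ra,\la B,3\ra\}\quad\text{and}\quad\{\la B,1\ra,\la B,2\ra,\la B,\bar3\ra\}$$
cannot both lie in tops, since the tops would coincide and $\la B,3\ra$, $\la B,\bar3\ra$ are non-adjacent. Interchanging $3$ and $\bar3$ if necessary, we assume that the first image has a centre $C$.

Let $M=\la1,\dots,n\ra$. Let $U_i$ be spanned by all of $1,\dots,n$ except $i$, and put $Y_{ij}=U_i\cap U_j$. The first triangle is $\{Y_{23},Y_{13},Y_{12}\}$. Each of $U_1,U_2,U_3$ is twisted and contains two of these vertices, so $f(\la U_i]_k)$ has centre $C$ for $i\le3$. For $i>3$, the subspace $U_i$ contains $Y_{1i}$ and $Y_{2i}$, whose images contain $C$. So $f(\la U_i]_k)$ again has centre $C$. Therefore all $f(Y_{ij})$ lie in the big star $[C\ra_{k'}$.

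Suppose that $n\ge5$. Replace the point $5$ of $Y_{34}$ by $\bar3$. The resulting vertex $Y'$ is adjacent to $Y_{34}$, and $\delta(Y_{12},Y')=3$. But Lemma \ref{big} gives $d(f(Y_{12}),f(Y'))\le2$, a contradiction.

So $n=4$ and $k=1$. Let $M\in\G_\varepsilon(\Pi)$, and regard $f$ as an embedding of $\Gamma_1(\Pi_\varepsilon)$. As lines of $\Pi_\varepsilon$, the non-adjacent vertices $Y_{12}$ and $Y_{34}$ pass through the point $M$. Thus they form a polar pair whose images have $\delta=1$. By Lemma \ref{dich}, $f$ is a regular embedding of $\Gamma_1(\Pi_\varepsilon)$. By Subsection 5.3, it is induced by an embedding of $\Pi_\varepsilon$ in some $\Pi'_S$, that is, by a spin map. This completes the proof of Theorem \ref{t1}.

\section{Proof of Theorems \ref{t2} and \ref{t3}}

\subsection{Reduction to a Grassmann graph}
Let $f$ be as in Theorem \ref{t2}. For completeness we recall why its image lies in some $\la W]_{k'}$; this is \cite[Theorem 2]{P2}. Every geodesic of length $2$ in $\Gamma_{n-1}(\Pi)$ extends to one of length $3$. By Lemma \ref{big}, the image of every quadrangle is therefore of type (b). An apartment is a hypercube, and the images of one of its vertices and of the neighbours of that vertex span a singular subspace. Each vertex of a quadrangle of type (b) lies in the span of its two neighbours. By induction on the distance, this singular subspace contains the images of all vertices of the apartment. Hence $f(M)\perp f(N)$ for all $M,N$, and the images span a singular subspace $W$.

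From now on only the projective space $W$ is involved. For $H\in\G_{n-2}(\Pi)$, consider the clique $f([H\ra_{n-1})$. Call $H$ \emph{star-like} if this clique does not lie in a top, and \emph{top-like} if it has no centre. No $H$ is both. Passing to the dual space of $W$ interchanges the two notions.

\subsection{Star-like and top-like subspaces}
If $\Pi$ is of type $\mathsf D_n$, then the cliques are edges, and neither kind of subspace exists. So in this subsection $\Pi$ is of type $\mathsf C_n$, $n\ge3$; in particular, it is not thin.

\begin{lemma}\label{plane}
Let $n=3$. Let $M$ be a plane containing a star-like line $L_0$, and let $p\in M\setminus L_0$. Then all lines of $M$ missing $p$, with at most one exception, are star-like.
\end{lemma}

\begin{proof}
Let $N$ be a plane disjoint from $M$. For a point or line $A\subset M$, put
$$N_A=\la A,A^\perp\cap N\ra,\qquad\tau_N(A)=\la f(M),f(N_A)\ra.$$
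The dimension of $\tau_N(A)$ is $k'+1$ for a line and $k'+2$ for a point. If $x\in L$, then $N_L$ is on a geodesic from $M$ to $N_x$, so $\tau_N(L)\subset\tau_N(x)$ by \eqref{gr}. If $x\notin L$, then $N_x\cap N_L=\emptyset$. The images of these two planes are then at distance $3$, so $\tau_N(L)\not\subset\tau_N(x)$. It follows that $\tau_N$ is injective, and
\begin{equation}\label{tau}
\tau_N(L\cap L')=\la\tau_N(L),\tau_N(L')\ra,\qquad\tau_N(\la x,y\ra)=\tau_N(x)\cap\tau_N(y)
\end{equation}
for distinct lines $L,L'$ and distinct points $x,y$ of $M$.

Since $L_0$ is star-like, there are planes $M_1,M_2\ne M$ through $L_0$ with $\la f(M),f(M_1)\ra\ne\la f(M),f(M_2)\ra$. Take a frame containing $p$ and two points $y,z$ of $L_0$, and put $B=\la\bar y,\bar z\ra$. Then $B^\perp\cap M=\{p\}$, and $B^\perp\cap M_i$ is a point $x_i\notin L_0$. We have $p\not\perp x_i$, since $p\notin M_i$. So the plane $N_i=\la B,x_i\ra$ is disjoint from $M$. Write $\tau_i=\tau_{N_i}$.

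We have $(N_i)_{L_0}=M_i$, and hence $\tau_1(L_0)\ne\tau_2(L_0)$. If a line $L\subset M$ contains $p$, then the point $L^\perp\cap N_i$ lies on $B$, so $\tau_1(L)=\tau_2(L)$. The same equality holds for every line $L$ that is not star-like.

Suppose that two lines $L_1,L_2$ of $M$ miss $p$ and are not star-like, and let $u$ be their common point. We apply \eqref{tau} repeatedly. The maps $\tau_1,\tau_2$ agree on each point of $L_1\cup L_2$, since such a point also lies on a line through $p$. Hence they agree on all lines missing $u$. Each point other than $u$ lies on two such lines, so they agree on all these points. Each line has two points other than $u$, so they agree on all lines. This is false for $L_0$.
\end{proof}

\begin{lemma}\label{all}
If $M\in\G_{n-1}(\Pi)$ has a star-like hyperplane, then all its hyperplanes, with at most one exception, are star-like. The same holds for top-like hyperplanes.
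\end{lemma}

\begin{proof}
Any three hyperplanes of $M$ contain a common subspace $T$ of dimension $n-4$. Restricting $f$ to $[T\ra_{n-1}$, we may assume that $n=3$. Suppose that $L_0\subset M$ is star-like and that two lines $L,L'\subset M$ are not. Choose $p\in M\setminus(L\cup L')$. By Lemma \ref{plane}, no line of $M$ missing $p$ is star-like. Choose $q\in M\setminus L_0$. At least two lines of $M$ miss both $p$ and $q$, and this contradicts Lemma \ref{plane} for $q$. The second statement is dual to the first.
\end{proof}

\begin{lemma}\label{nomix}
Star-like and top-like subspaces cannot both exist.
\end{lemma}

\begin{proof}
Let $\mathcal S$ and $\mathcal T$ be the sets of maximal singular subspaces having a star-like and a top-like hyperplane, respectively. They are disjoint by Lemma \ref{all}. Suppose that $M\in\mathcal S$ and $N\in\mathcal T$.

If $d(M,N)\ge3$, then at least three hyperplanes of $M$ contain $M\cap N$, and one of them is star-like. So $M$ has a neighbour in $\mathcal S$ closer to $N$. If $d(M,N)=1$, take a neighbour of $M$ through a star-like hyperplane other than $M\cap N$. It belongs to $\mathcal S$ and is at distance $2$ from $N$. Thus we may assume $d(M,N)=2$.

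Now $M$ and $N$ have at least three common neighbours. These meet $M$ in distinct hyperplanes, and likewise $N$. By Lemma \ref{all}, at most one of them is outside $\mathcal S$ and at most one is outside $\mathcal T$. So $\mathcal S\cap\mathcal T\ne\emptyset$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{nomix} and duality, it suffices to prove that (1) holds if there are no top-like subspaces. The following argument is valid for every $n\ge2$.

For a singular subspace $A$ of $\Pi$, let $\varphi(A)$ be the intersection of all $f(M)$ with $M\supset A$. We claim that
\begin{equation}\label{phi}
\varphi(A)=f(M)\cap f(N)\quad\text{whenever }M\cap N=A.
\end{equation}
This is trivial if $A$ is maximal. If $\dim A=n-2$, it holds because $f([A\ra_{n-1})$ has a centre. Otherwise consider the set of all $M'\supset A$ with $f(M')\supset f(M)\cap f(N)$, as a set of vertices in the dual polar graph of $\Pi_A$. It contains the opposite vertices $M,N$ and is convex by \eqref{gr}. It contains each line meeting it twice, because the images of lines have centres. So Lemma \ref{clos} gives \eqref{phi}.

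By \eqref{phi}, $\dim\varphi(A)=k'-n+1+\dim A$. Put $S=\varphi(\emptyset)$ and $e(p)=\varphi(p)$. Then $\dim S=k'-n$, and $e$ maps $P$ to the points of $W/S$. It sends each line $L$ into the line $\varphi(L)$.

Take a frame, and let $M=\la I\ra$ be a maximal singular subspace spanned by frame points. A frame point $a\notin I$ belongs to $\la\bar I\ra$, and $f(M)\cap f(\la\bar I\ra)=S$. Hence, for frame points $a$, we have $e(a)\subset f(M)$ exactly when $a\in I$. Applying this to $\la1,\dots,\bar i,\dots,n\ra$ for each $i$, we see that $e(1),\dots,e(n)$ are independent in $W/S$. So they span $f(\la1,\dots,n\ra)$. In the same way, $e(\bar1),\dots,e(\bar n)$ span $f(\la\bar1,\dots,\bar n\ra)$. These two subspaces meet in $S$, so all $2n$ points are independent. Thus $e$ is a projective embedding, and $f(M)=\la e(M)\ra$ for every $M$.

\subsection{Proof of Theorem \ref{t3}}
By Proposition \ref{p1}, we may assume that the image lies in some $\la W]_{k'}$. If there are no top-like points or no star-like points, then Subsection 6.3 applies. So suppose that both kinds exist; then $\Pi$ is not thin.

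Let $p$ be top-like. The images of the lines through $p$ span a subspace $U$ of dimension $k'+1$. Let $q\not\perp p$, and let $N,N'$ be distinct lines through $q$. Together with the two lines through $p$ meeting them, they form a quadrangle, whose image is of type (b). Hence $\la U,f(N)\ra=\la U,f(N')\ra$, and this subspace $W_q$ has dimension $k'+2$. If $q,q'\notin p^\perp$ are collinear, then $W_q=W_{q'}$.

The collinearity graph on $P\setminus p^\perp$ is connected; we recall the standard argument. Let $q,q'\notin p^\perp$ be non-collinear, and let $x,y$ be two points collinear to both. We may assume that $x,y\in p^\perp$. Take a third point $u$ on $\la q,x\ra$, and let $v$ be the point of $\la q',y\ra$ collinear to $u$. Then $v\ne y$, so $q,u,v,q'$ is a path avoiding $p^\perp$.

Thus $W_q$ does not depend on $q$. Every line missing $p$ has a point outside $p^\perp$, so all images lie in one subspace of dimension $k'+2$. Dually, the existence of a star-like point shows that all images contain one subspace of dimension $k'-2$. This proves Theorem \ref{t3}.

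\begin{thebibliography}{99}

\bibitem{BC}
R. J. Blok, B. N. Cooperstein, \emph{Projective subgrassmannians of polar Grassmannians}, Bull. Belg. Math. Soc. Simon Stevin 17 (2010), 675--691.

\bibitem{CDP}
I. Cardinali, B. De Bruyn, A. Pasini, \emph{Minimal full polarized embeddings of dual polar spaces}, J. Algebraic Combin. 25 (2007), 7--23.

\bibitem{Chow}
W. L. Chow, \emph{On the geometry of algebraic homogeneous spaces}, Ann. of Math. 50 (1949), 32--67.

\bibitem{KP}
M. Kwiatkowski, M. Pankov, \emph{Isometric embeddings of polar Grassmannians and metric characterizations of their apartments}, arXiv:1502.02873.

\bibitem{Pbook1}
M. Pankov, \emph{Grassmannians of classical buildings}, World Scientific, 2010.

\bibitem{Pbook2}
M. Pankov, \emph{Geometry of semilinear embeddings}, World Scientific, 2015.

\bibitem{P1}
M. Pankov, \emph{Metric characterization of apartments in dual polar spaces}, arXiv:1009.1997.

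\bibitem{P4}
M. Pankov, \emph{Characterization of apartments in polar Grassmannians}, arXiv:1109.2555.

\bibitem{P2}
M. Pankov, \emph{On embeddings of Grassmann graphs in polar Grassmann graphs}, arXiv:1503.04142.

\bibitem{P3}
M. Pankov, \emph{Isometric embeddings of dual polar graphs in Grassmann graphs over finite fields}, arXiv:1510.00930.

\bibitem{Tits}
J. Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

\end{thebibliography}

\end{document}
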